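\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\sits}{\mathbb{S}}
\newcommand{\allow}{\mathbb{A}}
\newcommand{\natz}{\mathbb{N}_0}
\newcommand{\init}{\square}
\newcommand{\lphi}{\underline{\varphi}}
\newcommand{\uphi}{\overline{\varphi}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[A short proof that randomness is inherently imprecise]{A short proof, by Baire category,\\ that randomness is inherently imprecise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of De Cooman and De Bock: for every interval forecast, some binary sequence is random for that interval, yet fails to be Schnorr random for each computable forecasting system whose forecasts are uniformly narrower.
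We work inside a closed set of sequences that are all random for the interval.
There, a simple bet defeats any one narrower forecasting system on a dense \(G_\delta\) subset, and Baire's theorem provides a sequence on which all of them are defeated.
The argument is self-contained apart from Baire's theorem, and its only calculation is the expectation of a likelihood ratio on two outcomes.
\end{abstract}

\maketitle

\section{Introduction}
This paper offers a simpler proof of the main result of De Cooman and De Bock's work on imprecise randomness \cite[Theorem~37]{CB}.

To see what that result says, think of an infinite sequence of zeroes and ones, and of a Forecaster who, before each outcome, states an interval for the probability that it will be a one.
The sequence is random for his forecasts when no allowable strategy for betting against them makes unbounded gains.
Suppose the sequence is random for a constant interval~\(I\).
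Could a computable Forecaster, free to let his forecasts depend on the past, always account for it with narrower intervals, or even with precise probabilities?
A version of this question was left open in Ref.~\cite{CB17}, and Ref.~\cite{CB} shows that the answer is no.
Later work explains why computability is indispensable here \cite{PBC}, and relates these randomness notions to randomness tests \cite{CPB}.
We know of no proof of the theorem other than the one in Ref.~\cite{CB}, whose authors credit its basic idea to Vovk.

That proof divides time among the countably many rival forecasting systems, and assembles a precise forecasting system that disagrees with each rival at the times allotted to it.
It obtains a random sequence for this new system from an almost-sure result, and then compares two families of supermartingales by means of a Hellinger-type inequality.
We will need neither the division of time, nor the assembled system, nor the almost-sure result, nor the inequality.
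Instead, we fix in advance a closed set of sequences that are random for~\(I\), and show that, within this set, the success of any \emph{single} rival is topologically exceptional.

The ingredients have a history.
Choosing outcomes so as to contradict a forecaster is Oakes's idea \cite{Oakes}.
Belot \cite{Belot}, strengthening a result of Schervish \cite{Schervish}, used Baire category to show that a typical sequence makes all computable precise forecasters miscalibrated; see also Ref.~\cite{MSU} for the meagreness of random sequences.
Belot's argument is the closest precursor of our last step.
It can't be used as it stands, because the sequences that are random for a non-vacuous interval are themselves meagre \cite[Theorem~40]{CB}.
Mixing countably many martingales, and following a branch on which the mixture doesn't grow, goes back to Ville \cite{Ville}.
Working inside a closed set, and adding a small multiple of a new martingale to such a mixture, are familiar devices in computability theory \cite{JS,Nies}.
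Finally, we retain from Refs.~\cite{Vovk,CB} the idea of a pair of capital processes whose product must grow.
What we contribute is the combination of these ideas, with a choice of bets that makes estimates unnecessary.

After recalling the definitions in Section~\ref{sec:definitions}, we introduce the closed set in Section~\ref{sec:closed} and the bets in Section~\ref{sec:bets}.
The theorem follows in Section~\ref{sec:theorem}.

\section{Interval forecasts and random paths}\label{sec:definitions}
All notions in this section are those of Ref.~\cite{CB}.
A \emph{path} is an element~\(\omega\) of \(\Omega\coloneqq\{0,1\}^{\mathbb{N}}\), a compact metrisable space in the product topology.
A \emph{situation} is a finite binary string~\(s\), of length~\(|s|\).
We write \(\sits\) for the set of all situations, \(\init\) for the empty one, and \(\omega_{1:n}\) for the first \(n\in\natz\) outcomes of~\(\omega\).
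A \emph{process} is a map~\(F\) on~\(\sits\), and \(F(s\,\cdot)\) is then the map \(x\mapsto F(sx)\) on~\(\{0,1\}\).
For \(r\in[0,1]\) and \(f\colon\{0,1\}\to[0,\infty]\), we let
\[
E_r(f)\coloneqq rf(1)+(1-r)f(0),
\quad\text{with }0\cdot\infty\coloneqq0.
\]

A \emph{forecasting system}~\(\varphi\) assigns to each situation~\(s\) a non-empty closed interval \(\varphi(s)=[\lphi(s),\uphi(s)]\subseteq[0,1]\).
We identify an interval~\(I\) with the forecasting system whose constant value is~\(I\).
A \emph{test process} is a process \(T\colon\sits\to[0,\infty)\) with \(T(\init)=1\).
It is a \emph{test supermartingale} for~\(\varphi\) if
\[
E_r(T(s\,\cdot))\leq T(s)
\quad\text{for all \(s\in\sits\) and \(r\in\varphi(s)\)}.
\]

A real process~\(F\) is \emph{computable} if some algorithm, on input \((s,n)\), returns a rational number within~\(2^{-n}\) of~\(F(s)\).
A forecasting system~\(\varphi\) is computable if \(\lphi\) and~\(\uphi\) are, so there are only countably many such systems.
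A set of \emph{allowable} test processes is any countable set~\(\allow\) of test processes that contains all the computable positive ones.
Suitable choices of~\(\allow\) lead to Martin-L\"of randomness and to computable randomness.

\begin{definition}[Randomness]
A path~\(\omega\) is \emph{\(\allow\)-random} for~\(\varphi\) if every test supermartingale for~\(\varphi\) that belongs to~\(\allow\) is bounded on~\(\omega\).
It is \emph{Schnorr random} for~\(\varphi\) if
\[
\limsup_{n\to\infty}\,[T(\omega_{1:n})-\rho(n)]\leq0
\]
for every computable test supermartingale~\(T\) for~\(\varphi\) and every recursive, non-decreasing and unbounded map \(\rho\colon\natz\to\natz\).
\end{definition}
\noindent
The first notion implies the second: if \(T\) and~\(\rho\) violate this inequality, then \((1+T)/2\) is a computable positive test supermartingale for~\(\varphi\) that is unbounded on~\(\omega\).

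\section{A closed set of random paths}\label{sec:closed}
From now on, we fix a set~\(\allow\) of allowable test processes and an interval \(I=[p,q]\subseteq[0,1]\), whose end points needn't be computable.
The following observation is our only tool for producing paths.

\begin{lemma}[Descent]\label{lem:descent}
Let \(F\colon\sits\to[0,\infty]\) be such that for each \(t\in\sits\) there is some \(r\in[0,1]\) with \(E_r(F(t\,\cdot))\leq F(t)\).
Then through every situation~\(s\) there is a path~\(\omega\) with \(F(\omega_{1:n})\leq F(s)\) for all \(n\geq|s|\).
\end{lemma}

\begin{proof}
An average is at least the smaller of its two terms, so \(\min\{F(t0),F(t1)\}\leq F(t)\) for all~\(t\).
Start from~\(s\), and always move to a child where \(F\) is smallest.
\end{proof}

List the test supermartingales for~\(I\) that belong to~\(\allow\) as \(T_1,T_2,\dots\), with repetitions if necessary; the constant~\(1\) is among them.
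Let
\[
M\coloneqq\sum_{k=1}^\infty2^{-k}T_k
\quad\text{and}\quad
K\coloneqq\{\omega\in\Omega\colon M(\omega_{1:n})<2\text{ for all }n\in\natz\}.
\]
Then \(M\) takes values in \([0,\infty]\), \(M(\init)=1\) and, by summing the inequalities for the~\(T_k\),
\begin{equation}\label{eq:M}
E_r(M(s\,\cdot))\leq M(s)
\quad\text{for all \(s\in\sits\) and \(r\in I\)}.
\end{equation}

\begin{proposition}\label{prop:K}
The set~\(K\) is non-empty and closed, and all its paths are \(\allow\)-random for~\(I\).
\end{proposition}

\begin{proof}
Lemma~\ref{lem:descent}, with \(F=M\) and \(s=\init\), yields a path in~\(K\).
Each condition \(M(\omega_{1:n})<2\) involves only finitely many outcomes, and so defines a closed set; \(K\) is the intersection of these sets.
Along any path in~\(K\), we have that \(T_k<2^{k+1}\) for all~\(k\).
\end{proof}

\section{Betting against a narrower forecasting system}\label{sec:bets}
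We call a forecasting system~\(\varphi\) \emph{narrow} if
\[
\sup_{s\in\sits}\,[\uphi(s)-\lphi(s)]<q-p.
\]
Each forecast of such a system either stays well below~\(q\) or stays well above~\(p\).
We bet on a one in the first case, and on a zero in the second.
The \emph{reciprocal} of our capital then shrinks in expectation by a fixed factor, under~\(q\) in the first case and under~\(p\) in the second.

The bets are likelihood ratios.
For \(u,v\in(0,1)\), let \(f_{u,v}(1)\coloneqq v/u\) and \(f_{u,v}(0)\coloneqq(1-v)/(1-u)\).
Then \(1/f_{u,v}=f_{v,u}\).
Moreover, \(E_r(f_{u,v})\) is affine in~\(r\), with value~\(1\) at \(r=u\) and slope \(f_{u,v}(1)-f_{u,v}(0)\), so
\begin{equation}\label{eq:ratio}
E_r(f_{u,v})=1+\frac{(r-u)(v-u)}{u(1-u)}.
\end{equation}

\begin{lemma}[The bets]\label{lem:bets}
For any narrow computable forecasting system~\(\varphi\), there are a computable positive test supermartingale~\(T\) for~\(\varphi\) and a number \(\theta\in(0,1)\) such that the process \(U(s)\coloneqq\theta^{-|s|}/T(s)\) has the following property: for each \(s\in\sits\), there is some \(r\in I\) with \(E_r(U(s\,\cdot))\leq U(s)\).
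\end{lemma}

\begin{proof}
Choose rational numbers \(p<a<b<c<d<q\) such that \(c-b\) exceeds the length of every~\(\varphi(s)\).
In each situation~\(s\), we then have that \(\uphi(s)<c\) or \(\lphi(s)>b\).
Approximate \(\uphi(s)\) and \(\lphi(s)\) ever more closely until one of these strict inequalities is confirmed, and label~\(s\) as \emph{low} if it is the first, and as \emph{high} otherwise.
This labelling is recursive.
Let \(T(\init)\coloneqq1\) and
\[
T(sx)\coloneqq T(s)\cdot
\begin{cases}
f_{c,d}(x)&\text{if \(s\) is low}\\
f_{b,a}(x)&\text{if \(s\) is high}.
\end{cases}
\]
Then \(T\) is positive and computable.
By Equation~\eqref{eq:ratio}, \(E_r(f_{c,d})\leq1\) for \(r\leq c\) and \(E_r(f_{b,a})\leq1\) for \(r\geq b\), so \(T\) is a test supermartingale for~\(\varphi\).
Since \(q>d>c\) and \(p<a<b\), the same equation shows that the positive number
\[
\theta\coloneqq\max\{E_q(f_{d,c}),E_p(f_{a,b})\}
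\]
is less than~\(1\).
Finally, \(U(s\,\cdot)\) equals \(U(s)f_{d,c}/\theta\) if \(s\) is low, and \(U(s)f_{a,b}/\theta\) if \(s\) is high.
So we can take \(r=q\) in the first case, and \(r=p\) in the second.
\end{proof}

\section{No narrower computable forecasting system will do}\label{sec:theorem}
We can now prove the result in full.

\begin{theorem}[{De Cooman and De Bock \cite[Theorem~37]{CB}}]\label{thm:main}
Let \(\allow\) be any set of allowable test processes, and \(I=[p,q]\) any closed subinterval of\/ \([0,1]\).
Some path is \(\allow\)-random, and hence Schnorr random, for~\(I\), while being neither Schnorr random nor \(\allow\)-random for any computable forecasting system~\(\varphi\) with \(\sup_{s\in\sits}[\uphi(s)-\lphi(s)]<q-p\).
\end{theorem}
\noindent
The idea is that, at any point on a path in~\(K\), the process~\(M\) lies strictly below~\(2\), which leaves room to add a small multiple of~\(U\).
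Descending along this sum keeps us inside~\(K\).
It also keeps~\(U\) bounded, and so forces~\(T\) to grow exponentially.
To treat all~\(\varphi\) at once, we use Baire's theorem \cite[Theorem~8.4]{Kechris}: in a compact metrisable space, a countable intersection of dense \(G_\delta\) sets is dense.
(A \(G_\delta\) set is a countable intersection of open sets.)

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any narrow computable~\(\varphi\), take \(T\), \(\theta\) and~\(U\) from Lemma~\ref{lem:bets}, and let
\[
H_\varphi\coloneqq\bigcap_{N\in\natz}\,\bigcup_{n\geq N}\{\omega\in K\colon T(\omega_{1:n})>n+1\}.
\]
This is a \(G_\delta\) subset of~\(K\).
None of its paths is Schnorr random for~\(\varphi\), as the choice \(\rho(n)\coloneqq n\) shows.

To prove that \(H_\varphi\) is dense in~\(K\), consider any situation~\(s\) on some path in~\(K\); we must find a path in~\(H_\varphi\) through~\(s\).
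Since \(M(s)<2\), there is some \(\eta>0\) with \(M(s)+\eta U(s)<2\).
In each situation, the \(r\in I\) that Lemma~\ref{lem:bets} provides for~\(U\) also serves for~\(M\), by Equation~\eqref{eq:M}.
So Lemma~\ref{lem:descent} applies to \(M+\eta U\), and yields a path~\(\omega\) through~\(s\) with
\[
M(\omega_{1:n})+\eta U(\omega_{1:n})<2
\quad\text{for all \(n\geq|s|\)}.
\]
Since also \(M<2\) in all situations preceding~\(s\), we see that \(\omega\in K\).
Moreover, \(\eta U(\omega_{1:n})<2\) means that \(T(\omega_{1:n})>\frac{\eta}{2}\theta^{-n}\), and this exceeds \(n+1\) for all large enough~\(n\).
Hence, \(\omega\in H_\varphi\).

By Proposition~\ref{prop:K}, \(K\) is a non-empty compact metrisable space.
Baire's theorem therefore gives a path in~\(K\) that lies in each of the countably many sets~\(H_\varphi\).
(If \(p=q\), no~\(\varphi\) is narrow, and any path in~\(K\) will do.)
This path is \(\allow\)-random for~\(I\) by Proposition~\ref{prop:K}, and it isn't Schnorr random for any narrow computable~\(\varphi\).
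The remaining claims hold because \(\allow\)-randomness implies Schnorr randomness.
\end{proof}

\section{Conclusion}
The proof rests on one descent principle, used twice, on the identity~\eqref{eq:ratio}, and on Baire's theorem.
The rival forecasting systems never have to be coordinated with one another, because the closed set~\(K\) is chosen without reference to them.

The same argument gives a little more than the theorem asks for.
First, the paths it produces form a co-meagre subset of~\(K\), so inherent imprecision is the typical behaviour there.
Secondly, narrowness served only to find rational numbers \(p<b<c<q\) such that no~\(\varphi(s)\) includes \([b,c]\).
The conclusion therefore holds simultaneously for all computable~\(\varphi\) that admit such numbers, even when their forecasts are wider than~\(I\).

The proof in Ref.~\cite{CB} also goes beyond its statement, in a different direction.
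It exhibits a precise forecasting system for which almost all paths have the required property, and its supermartingales tend to infinity on these paths.
The category argument provides no such system, and shows only that the capital is large infinitely often.
This is exactly what the failure of Schnorr randomness requires.

\end{document}
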